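# Wreath products of finite-state groups: an exact criterion over a fixed alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F_m$ be the group of finite-state automorphisms of the $m$-ary rooted tree. We prove that a restricted wreath product $A\wr G$ embeds in $\mathcal F_m$ if and only if $A$ and $G$ do, and $A$ is abelian or $G$ is finite. We give the corresponding criterion for wreath products over coset spaces, and show that free solvable and free polynilpotent groups embed in $\mathcal F_2$. We also show that $C_2\wr(\mathbb Z\wr\mathbb Z)$ and $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ are self-similar, but are not automaton groups.

## 1. Introduction

Let $X$ be a finite alphabet. Automorphisms of the tree $X^*$ act on the right. The *section* $g|_v$ is defined by $(vw)g=(vg)(w\,g|_v)$, so that $(gh)|_v=g|_v\,h|_{vg}$. The permutations of $X$ induced by the sections of $g$ are its *local permutations*. We call $g$ *finite-state* if it has finitely many sections, or equivalently if a finite Mealy machine computes it.

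A group is *self-similar* if it is isomorphic to a subgroup of some $\operatorname{Aut}(X^*)$ that is closed under taking sections. Transitivity is not required. It is an *automaton group* if this subgroup can be chosen finitely generated and finite-state.

For $P\le\operatorname{Sym}(X)$, let $\mathcal F(P)$ be the group of finite-state automorphisms whose local permutations lie in $P$. Thus $\mathcal F_m=\mathcal F(\operatorname{Sym}(m))$. Every finitely generated subgroup of $\mathcal F_m$ lies in an automaton group on $m$ letters.

All wreath products are restricted. Put $W_1=\mathbb Z$ and $W_{k+1}=\mathbb Z\wr W_k$.

### Previous results

Brunner and Sidki [3] embedded $\mathbb Z^r\wr\mathbb Z^s$ and the free metabelian groups of finite rank in $\mathcal F_2$. They asked about $W_3$, which became Problem 15.19(b) of the Kourovka Notebook.

The best general embedding result I know is due to Dantas, Oliveira and Gentil [4]. If $G$ is a subgroup of an automaton group and $A$ is finitely generated abelian, then $A\wr G$ is a subgroup of an automaton group. Their construction enlarges the alphabet. They reduce it to two letters for the particular group $W_3$. Fedorova and Oliynyk [7] proved closure under free products, also allowing the alphabet to change.

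Dantas, Santos and Sidki [5] proved that $A\wr\mathbb Z^d$ is an automaton group for finitely generated abelian $A$. They asked whether $C_2\wr(\mathbb Z\wr\mathbb Z)$ is self-similar. Sufficient conditions for self-similarity of permutational wreath products appear in [2], [4] and, most recently, [1]. For the regular wreath product, the condition of [1] requires the virtual endomorphisms of $G$ to be injective.

### New results

**Fix a nontrivial group $P\le\operatorname{Sym}(X)$, and let $\mathcal C$ be the class of groups that embed in $\mathcal F(P)$.** Finite generation is not assumed unless stated.

**Theorem 1.** *The group $A\wr G$ lies in $\mathcal C$ if and only if $A,G\in\mathcal C$ and either $A$ is abelian or $G$ is finite.*

This is the exact analogue of Gruenberg's criterion for residual finiteness [9]. It strengthens [4] by keeping the alphabet and the local group fixed, and by covering every possible $A$. For example, $\mathbb Z\wr\mathcal F_m$ embeds in $\mathcal F_m$, and every $W_k$ embeds in $\mathcal F_2$.

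Call $H\le G$ *rational* if there are a homomorphism $G\to\mathcal F(P)$ and a regular language $L\subseteq X^*$ with $H=\{g\in G:Lg=L\}$.

**Theorem 2.** *For $H\le G\in\mathcal C$, the following are equivalent.*

- (a) *$H$ is rational.*
- (b) *$H$ is the equalizer of two homomorphisms $G\to\mathcal F(P)$.*
- (c) *$A\wr_{H\backslash G}G\in\mathcal C$ for every abelian $A\in\mathcal C$.*
- (d) *$A\wr_{H\backslash G}G\in\mathcal C$ for some nontrivial $A$.*
- (e) *The double $G*_HG$ lies in $\mathcal C$.*
- (f) *$G*_H(H\times A)\in\mathcal C$ for every $A\in\mathcal C$.*

*For nonabelian $A$, the group $A\wr_{H\backslash G}G$ lies in $\mathcal C$ if and only if $A\in\mathcal C$ and $H$ is rational of finite index.*

The trivial subgroup, retracts and centralizers of elements satisfy (b). Stabilizers of eventually periodic rays satisfy (a). Theorem 1 is the case $H=1$.

It also follows that $\mathcal C$ is closed under graph products over finite graphs. Indeed, adding a vertex with group $A$ replaces a graph product $G$ by $G*_H(H\times A)$, where $H$ is the retract generated by the neighbouring vertex groups.

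**Theorem 3.** *Let $\mathfrak V$ be the variety of nilpotent groups of class at most $c$, or the variety generated by a finite group in $\mathcal C$. If $F$ is free of finite rank and $F/R\in\mathcal C$, then $F/\mathfrak V(R)\in\mathcal C$, where $\mathfrak V(R)$ is the verbal subgroup. In particular, every free polynilpotent group, and hence every free solvable group, of finite or countable rank embeds in $\mathcal F_2$.*

The last theorem answers the question from [5]. It also shows that the words "subgroup of" cannot be removed from the theorem of [4], since $W_2$ is an automaton group.

**Theorem 4.** *Let $A$ be a nontrivial finitely generated abelian group and let $k\ge2$. Then $A\wr W_k$ is self-similar, but is not an automaton group over any alphabet. In particular, every $W_k$ is self-similar, and $W_k$ is an automaton group exactly when $k\le2$.*

The proofs do not use the results of [4].

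## 2. Changing the alphabet

The class $\mathcal C$ contains $P$ and is closed under subgroups. It is closed under finite direct products, since two groups can act on disjoint subtrees. The next lemma is a general form of the block coding called deflation in [4].

**Lemma 2.1.** *Let $\Sigma$ be a finite alphabet and $Q\le\operatorname{Sym}(\Sigma)$. If the abstract group $Q$ lies in $\mathcal C$, then $\mathcal F(Q)\in\mathcal C$.*

*Proof.* Embed $Q$ in $\mathcal F(P)$. Being finite, it acts faithfully on some level $X^k$. Let it act diagonally on $X^n=(X^k)^l$. This is an action on the tree of depth $n=kl$ with local permutations in $P$.

A word whose $l$ blocks include every element of $X^k$ has trivial stabilizer. For large $l$ there are therefore at least $|\Sigma|$ free orbits. So we can choose a $Q$-invariant set $\Delta\subseteq X^n$ and a $Q$-equivariant surjection $\kappa:\Delta\to\Sigma$.

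Let $\alpha\in\mathcal F(Q)$ induce $\pi\in Q$ on $\Sigma$. Let $\widehat\alpha$ act as $\pi$ on words of length at most $n$. For $d\in X^n$, define recursively
$$
(dw)\widehat\alpha=
\begin{cases}
(d\pi)\,\bigl(w\,\widehat{\alpha|_{\kappa(d)}}\bigr),&d\in\Delta,\\
(d\pi)\,w,&d\notin\Delta .
\end{cases}
$$
Equivariance of $\kappa$ and induction on word length give $\widehat{\alpha\beta}=\widehat\alpha\,\widehat\beta$. The induced surjection $\Delta^*\to\Sigma^*$ intertwines $\widehat\alpha$ with $\alpha$, so this homomorphism is injective. A machine for $\widehat\alpha$ need only remember a section of $\alpha$ (or the identity) and an incomplete block. Its local permutations lie in $P$. ∎

**Lemma 2.2.** *The class $\mathcal C$ contains every finite $p$-group with $p$ dividing $|P|$, and every finitely generated torsion-free nilpotent group.*

*Proof.* Let $p$ be a prime dividing $|P|$. By Lemma 2.1, $\mathcal F(C_p)\in\mathcal C$. This group contains all iterated wreath powers of $C_p$, hence all finite $p$-groups.

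Every finitely generated torsion-free nilpotent group embeds in a unitriangular group $UT_n(\mathbb Z)$ [10]. As in the Brunner–Sidki action of $GL_n(\mathbb Z)$, let $UT_n(\mathbb Z)$ act on $\mathbb Z_p^n$, written in base $p$. The section of $v\mapsto vM+b$ at a digit vector $d$ is $v\mapsto vM+b'$, where $dM+b=d'+pb'$ and $d'$ is a digit vector. For fixed $M$ the carries $b$ stay bounded, so the action is finite-state. Its local permutations lie in the $p$-group $\mathbb F_p^n\rtimes UT_n(\mathbb F_p)$. Apply Lemma 2.1. ∎

If $\Sigma\supseteq X$, then $\mathcal F(P)$ acts faithfully on $\Sigma^*$ *blockwise*: it acts separately on each maximal factor belonging to $X^*$ and fixes the other letters. This action is finite-state, because the machine for $g$ simply returns to its initial state after each letter outside $X$. Its local permutations lie in a copy of $P$.

## 3. Colouring cosets by an automaton

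In this section $G\in\mathcal C$, and $H\le G$ is rational with language $L$. Identify $H\backslash G$ with the set of languages $\Omega=\{Lg:g\in G\}$.

The main tool is a single finite automaton whose translates realize every colouring of every finite subset of $\Omega$.

**Lemma 3.1.** *Let $\Phi$ be a nonempty finite set. Put $D=X\sqcup\{\#\}\sqcup\Phi$, and let $G$ act blockwise on $D^*$. There are functions $\chi_\omega:D^*\to\Phi$, for $\omega\in\Omega$, such that:*

1. *$\chi_{\omega g}(ug)=\chi_\omega(u)$ for all $\omega,u,g$;*
2. *a finite automaton reading $u$ computes $\chi_L(u)$;*
3. *for every finite $\Omega_0\subseteq\Omega$ and every $c:\Omega_0\to\Phi$, some $u\in D^*$ satisfies $\chi_\omega(u)=c(\omega)$ for all $\omega\in\Omega_0$.*

*Proof.* A *clause* is a word
$$v_1\#v_2\#\cdots v_r\#\,v\,\phi\qquad(r\ge0,\ \ v_i,v\in X^*,\ \ \phi\in\Phi).$$
Say that $\omega$ *satisfies* it if $v_1,\dots,v_r\in\omega$. Each $u\in D^*$ is uniquely a product of clauses followed by a word containing no letter of $\Phi$. Let $\chi_\omega(u)$ be the final letter of the last clause that $\omega$ satisfies, or a fixed $\phi_0\in\Phi$ if there is no such clause.

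Property 1 holds because $v\in\omega$ if and only if $vg\in\omega g$.

For property 2, run an automaton for $L$ on each block. Also store the current value in $\Phi$, and one bit recording whether the current clause has failed.

For property 3, note that all members of $\Omega$ contain the same number of words of each length. Hence for $\omega\ne\omega'$ there is a word $v_{\omega,\omega'}\in\omega\setminus\omega'$. For $\omega\in\Omega_0$, form a clause with test words $v_{\omega,\omega'}$, where $\omega'\in\Omega_0\setminus\{\omega\}$, and with final letter $c(\omega)$. The only member of $\Omega_0$ satisfying it is $\omega$. Concatenate these clauses. ∎

For a group $A$, let $K$ be the free product of copies $A_\omega$ of $A$, indexed by $\omega\in\Omega$. Let $G$ act by $g^{-1}a_\omega g=a_{\omega g}$. Comparing presentations gives
$$K\rtimes G=G*_H(H\times A).$$

**Proposition 3.2.** *Let $B\in\mathcal C$, and let $\Phi$ be a nonempty finite set of homomorphisms $A\to B$. For $c:\Omega\to\Phi$, let $\theta_c:K\to B$ restrict to $c(\omega)$ on $A_\omega$. Put $N=\bigcap_c\ker\theta_c$. Then $(K/N)\rtimes G\in\mathcal C$.*

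*Proof.* Apply Lemma 3.1 and put $\Sigma=D\sqcup\{\diamond\}$. Let $B$ act faithfully and blockwise on $\Sigma^*$. For $u\in D^*$ and $t\in\Sigma^*$, define
$$
(u\diamond t)g=(ug)\diamond t,\qquad
(u\diamond t)a_\omega=u\diamond\bigl(t\cdot\chi_\omega(u)(a)\bigr).
$$
On words without $\diamond$, let $G$ act blockwise and $K$ trivially. By property 1, this defines an action of $K\rtimes G$ on the tree $\Sigma^*$.

Elements of $G$ are finite-state. So is each $a_L$: it computes $\chi_L$ until the first $\diamond$, and then runs one of the finitely many machines $\phi(a)$, $\phi\in\Phi$. These elements generate $K\rtimes G$, and their local permutations lie in one copy of $P$. By Lemma 2.1, the image $I$ of the action lies in $\mathcal C$.

An element of $K$ involves finitely many factors $A_\omega$. By property 3, it acts trivially exactly when it lies in $N$. Combining the action with the projection to $G$ therefore embeds $(K/N)\rtimes G$ in $I\times G$. ∎

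The next proof implements the Magnus expansion modulo $p$ by an automaton.

**Proposition 3.3.** *The group $G*_H(H\times\mathbb Z)$ lies in $\mathcal C$.*

*Proof.* This group is $K\rtimes G$, with $K$ free on generators $t_\omega$. Choose a prime $p$ dividing $|P|$. Apply Lemma 3.1 with $\Phi=\{0,1\}$, and use the alphabet $D\sqcup\mathbb F_p$. A word containing digits from $\mathbb F_p$ has the form
$$u_0e_0u_1e_1\cdots u_ne_nu_{n+1}\qquad(u_i\in D^*,\ e_i\in\mathbb F_p).$$
Let $G$ act blockwise. Let $t_\omega$ make the simultaneous replacements
$$e_i\longmapsto e_i+\chi_\omega(u_i)e_{i-1}\qquad(1\le i\le n),$$
and change nothing else. By property 1, this defines an action of $K\rtimes G$.

The automorphism $t_L$ is finite-state, since it need only store the previous input digit and a state of the automaton for $\chi_L$. All local permutations lie in $P\times C_p\in\mathcal C$. As in Proposition 3.2, it remains to show that $K$ acts faithfully.

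Let $w=t_{\omega_1}^{n_1}\cdots t_{\omega_r}^{n_r}$, where $r\ge1$, $n_j\ne0$ and $\omega_j\ne\omega_{j+1}$. Let $q_j$ be the largest power of $p$ dividing $n_j$. Form the sequence $\eta_1,\dots,\eta_n$ consisting of $q_1$ copies of $\omega_1$, then $q_2$ copies of $\omega_2$, and so on. By property 3, choose $u_i$ so that, for $\omega\in\{\omega_1,\dots,\omega_r\}$, we have $\chi_\omega(u_i)=1$ exactly when $\omega=\eta_i$.

On the row vector $(e_0,\dots,e_n)$, such a generator $t_\omega$ acts by $1+T_\omega$, where $T_\omega=\sum_{i:\eta_i=\omega}E_{i-1,i}$. The only monomial in these matrices with nonzero $(0,n)$ entry is $T_{\eta_1}\cdots T_{\eta_n}$. The sequence $(\eta_i)$ has exactly $r$ maximal runs. Hence the $(0,n)$ entry of the matrix of $w$ is
$$\prod_j\binom{n_j}{q_j}\equiv\prod_j\frac{n_j}{q_j}\not\equiv0\pmod p .$$
Thus $w$ acts nontrivially. ∎

## 4. Proofs of Theorems 1–3

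**Proof of Theorem 2.**

(b)⇒(a). Let $H$ be the equalizer of $\varphi$ and $\psi$. Let $g$ act by $\varphi(g)$ on the subsequence of letters in odd positions, and by $\psi(g)$ on the subsequence in even positions. This gives a homomorphism $G\to\mathcal F(P)$. The regular language $\{x_1x_1x_2x_2\cdots x_nx_n:n\ge0,\ x_i\in X\}$ has stabilizer $H$.

(a)⇒(c). Apply Proposition 3.2 with $B=A$, where $\Phi$ consists of the identity and the trivial map. Every $\theta_c$ factors through $K/K'=\bigoplus_\Omega A$, and all coordinate projections occur among them. Hence $N=K'$.

(c)⇒(d). Take $A=\mathbb Z$.

(d)⇒(b) and (f)⇒(b). In either case $H=C_G(a)$ for an element $a$ of an overgroup of $G$ lying in $\mathcal C$. So $H$ is the equalizer of an embedding $G\to\mathcal F(P)$ and its conjugate by the image of $a$.

(a)⇒(e). By Britton's lemma, the subgroups $G$ and $t^{-1}Gt$ of $G*_H(H\times\langle t\rangle)$ generate $G*_HG$. Apply Proposition 3.3.

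(e)⇒(b). The subgroup $H$ is the equalizer of the two inclusions of $G$ in its double.

(b)⇒(f). If $H$ is the equalizer of $\varphi$ and $\psi$, then $H\times1$ is the equalizer of the maps
$$(g,a)\mapsto(\varphi(g),a),\qquad(g,a)\mapsto(\psi(g),1)$$
from $G\times A$ to $\mathcal F(P)\times A\in\mathcal C$. By the implications already proved, $(G\times A)*_H(G\times A)\in\mathcal C$. By the normal form theorem for amalgams, this group contains $G*_H(H\times A)$.

Now let $A$ be nonabelian. If $A\wr_{H\backslash G}G\in\mathcal C$, then $A\in\mathcal C$ and $H$ is rational by (d). Suppose $H$ has infinite index. Every finite-index normal subgroup $N$ of the wreath product then contains some $g\in G\setminus H$. For $a,b$ in the copy of $A$ at the coset $H$, we get $[a,b]\equiv[a,b^g]=1\pmod N$. This contradicts residual finiteness of $\mathcal F(P)$. This is Gruenberg's argument.

Conversely, suppose $A\in\mathcal C$ and $\Omega=\{Lg:g\in G\}$ is finite. Its members are distinguished by words of length at most some $n$. So $G$ acts on $\Omega$ through its image $Q$ on the tree of depth $n$, and $Q$ is a finite group in $\mathcal C$. Pulling functions back along the orbit map $Q\to\Omega$ embeds $A\wr_\Omega G$ in $(A\wr Q)\times G$.

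Let $A$ act blockwise on $(Q\sqcup X)^*$. Let $(f,q)\in A\wr Q$ send $\gamma t$ to $(\gamma q)(t\,f(\gamma))$ when the first letter $\gamma$ lies in $Q$, and fix all other words. This action is faithful and finite-state, with local permutations in $Q\times P$. Lemma 2.1 gives $A\wr Q\in\mathcal C$. ∎

**Proof of Theorem 1.** Both $A$ and $G$ are subgroups of $A\wr G$. If $G\in\mathcal C$, its trivial subgroup is the equalizer of an embedding and the trivial homomorphism. Apply Theorem 2 with $H=1$. ∎

**Proof of Theorem 3.** We first find $B\in\mathfrak V\cap\mathcal C$ and a finite set $T\subseteq B$ with the following property:

> Every word that is not a law of $\mathfrak V$ takes a nontrivial value under some substitution of elements of $T$.

If $\mathfrak V$ is generated by a finite group $B\in\mathcal C$, take $T=B$.

In the nilpotent case, let $B$ be free nilpotent of class $c$ and rank $c$, and let $T$ consist of its basis and $1$. Then $B\in\mathcal C$ by Lemma 2.2. By Magnus's theorem [11, Chapter 5], a word lies outside $\gamma_{c+1}$ exactly when its Magnus expansion contains a nonconstant monomial of degree at most $c$. Such a monomial involves at most $c$ variables, and it survives when the other group variables are set equal to $1$. This proves the property.

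Let $F$ have basis $x_1,\dots,x_d$, with images $\bar x_i$ in $G=F/R$. Apply Proposition 3.2 with $H=1$, with $A$ free on $a_1,\dots,a_d$, and with $\Phi$ the set of homomorphisms sending each $a_i$ into $T$. The group $K$ is free on the elements $ga_ig^{-1}$, and the $\theta_c$ are all the homomorphisms sending this basis into $T$. So $N=\mathfrak V(K)$, and $(K/\mathfrak V(K))\rtimes G\in\mathcal C$.

It remains to use Shmel'kin's embedding [12], whose proof we recall. Define $\sigma:F\to K\rtimes G$ by $x_i\mapsto a_i\bar x_i$. Then $\sigma^{-1}(K)=R$. Choose representatives $\widehat g\in F$ of the elements $g\in G$, with $\widehat1=1$, and define
$$\rho:K\to R,\qquad ga_ig^{-1}\mapsto\widehat g\,x_i\,(\widehat{g\bar x_i})^{-1}.$$
For $r\in R$, the product $\rho(\sigma(r))$ telescopes to $r$. Homomorphisms respect verbal subgroups, so $\sigma^{-1}(\mathfrak V(K))=\mathfrak V(R)$. Hence $F/\mathfrak V(R)\in\mathcal C$.

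Iterating gives $F/\mathfrak U(R)\in\mathcal C$ for every polynilpotent variety $\mathfrak U$. The case $R=F$ gives its free groups of finite rank. For countable rank, take $F$ of rank two and $R=F'$. Then $F/R=\mathbb Z^2\in\mathcal C$, and the subgroup $R/\mathfrak U(R)$ is $\mathfrak U$-free of countably infinite rank. ∎

## 5. Self-similar actions

Call a self-similar group $G\le\operatorname{Aut}(X^*)$ *separating* if, for every finite subset of $G\setminus\{1\}$, some word is moved by all its elements. The binary adding machine gives a separating action of $\mathbb Z$.

For abelian $A$, write the base of $A\wr G$ additively as $A[G]$. Conjugation by $g$ is right multiplication by $g$. For $u=\sum_hu_hh$, put $\tau(u)=u_1$.

**Lemma 5.1.** *Let $S=S^{-1}$ generate $G$, and let $\Lambda\subseteq\mathbb Z[G]$ be the multiplicative monoid generated by the elements $1+3s$, $s\in S$. For any nonzero $v_1,\dots,v_r\in\mathbb Z[G]$, some $\lambda\in\Lambda$ satisfies $\tau(\lambda v_i)\ne0$ for all $i$.*

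*Proof.* Elements of $\Lambda$ are congruent to $1$ modulo $3$, so they are not zero divisors. By induction on $r$, after multiplying by an element of $\Lambda$, we may assume $\tau(v_i)\neq0$ for $i<r$. Choose $n$ such that $3^{n+1}$ divides none of these integers. Let $\Lambda'$ be the submonoid generated by the elements
$$(1+3s)^{3^n}=1+3^{n+1}(s+3b_s),\qquad b_s\in\mathbb Z[G].$$
Every $\lambda\in\Lambda'$ satisfies $\tau(\lambda v_i)\ne0$ for $i<r$.

Write $v_r=3^jv$ with $v\not\equiv0\pmod3$. Suppose $\tau(\lambda v)=0$ for all $\lambda\in\Lambda'$. The same then holds on the rational span of $\Lambda'$. That span is an algebra containing every $s+3b_s$. So for each $g\in G$ it contains an element of $\mathbb Z[G]$ congruent to $g^{-1}$ modulo $3$. It follows that every coefficient of $v$ is divisible by $3$, a contradiction. ∎

**Proposition 5.2.** *Let $G\le\operatorname{Aut}(X^*)$ be self-similar and separating.*

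1. *If $A\le\operatorname{Aut}(Y^*)$ is self-similar and abelian, then $A\wr G$ has a faithful self-similar action. It is finite-state if the given actions are.*
2. *If $G$ is finitely generated, then $\mathbb Z\wr G$ has a faithful separating self-similar action.*

*Proof.* We use a variant of the tree-wreathing recursion of [3], on the alphabet $\Sigma=(X\times X)\sqcup Y$. Put $W=A\wr G$.

For $g\in G$, set
$$(c,x)g=(c,xg),\qquad g|_{(c,x)}=g|_x,$$
and let $g$ fix each letter of $Y$ with trivial section. Let $a\in A$ have its given action and sections on $Y$. Let it fix $(c,x)$, with section $a$ if $c=x$ and trivial section otherwise.

These rules define a homomorphism $A*G\to W\wr_\Sigma\operatorname{Sym}(\Sigma)$. The conjugate $g^{-1}ag$ has the same action and sections on $Y$ as $a$. It fixes $(c,x)$, with section $(g|_c)^{-1}a\,g|_c$ if $x=cg$ and trivial section otherwise. The images of all these conjugates commute, so the homomorphism factors through $W$. Iterating it defines a self-similar action of $W$ on $\Sigma^*$.

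For $c=c_1\cdots c_n\in X^*$, put $\bar c=(c_1,c_1)\cdots(c_n,c_n)$. The formulas above give
$$(\bar c\,y)u=\bar c\,\Bigl(y\cdot\sum_{h:\,ch=c}u_h\Bigr)\qquad(u\in A[G],\ y\in Y^*).$$
Take finitely many elements $w_i=v_ig_i$ of $W$, with $v_i\in A[G]$ and $g_i\in G$. Choose $c$ moved by every nontrivial $g_i$ and by every nontrivial element in the supports of the $v_i$. Then
$$
w_i\text{ moves }\bar c\ \text{ if }g_i\ne1,\qquad
(\bar c\,y)w_i=\bar c\,(y\cdot\tau(v_i))\ \text{ if }g_i=1.\tag{1}
$$
Every nonzero element of $A[G]$ has a conjugate with $\tau\ne0$, so the action is faithful. Apart from the identity, elements of $A\cup G$ acquire no new sections. This proves part 1.

For part 2, let $A=\mathbb Z$ act as the adding machine. Take a finite symmetric generating set $S$ of $G$. Add a letter for each $s\in S$, fixed by $W$. Let the section map at this letter be the endomorphism of $W$ that fixes $G$ and multiplies the base on the left by $1+3s$.

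Given nontrivial elements $w_i=v_ig_i$, apply Lemma 5.1 to the nonzero $v_i$ to obtain $\lambda$. There is a word $\sigma$ in the new letters such that taking sections at $\sigma$ replaces each $v_i$ by $\lambda v_i$. Apply (1) to these sections. For suitable $c$ and sufficiently long $y$, every $w_i$ moves $\sigma\bar c\,y$. ∎

By induction, every $W_k$ has a separating self-similar action. Finitely generated abelian groups are automaton groups: use adding machines and rooted cycles on disjoint alphabets. Part 1 now proves the positive assertions of Theorem 4, and recovers the fact that $W_2$ is an automaton group.

As another example, the two-state action of $C_2\wr\mathbb Z$ by affine maps of $\mathbb F_2[[t]]$ [8] is separating, since a nontrivial affine map fixes at most one point. So $A\wr(C_2\wr\mathbb Z)$ is itself an automaton group for every finitely generated abelian $A$.

## 6. The obstruction to being an automaton group

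Let $\Gamma=A\wr W_k$, with $A\ne0$ abelian and $k\ge2$. Suppose, for a contradiction, that $\Gamma\le\operatorname{Aut}(X^*)$ is self-similar and finite-state, for some finite alphabet $X$. We will construct a nontrivial element all of whose sections fix the first level.

### Notation

Put $\Gamma_i=W_i$ for $1\le i\le k$, and $\Gamma_{k+1}=\Gamma$. Then
$$\Gamma_{i+1}=M_i\rtimes\Gamma_i,\qquad M_i=\mathbb Z[\Gamma_i]\ \ (i<k),\qquad M_k=A[\Gamma_k].$$
Write $\Gamma_1=\langle x\rangle$. The group $\Gamma_i$ has derived length at most $i$, and is torsion-free for $i\le k$.

For $t\in\Gamma_i$ and $m\in M_i$, put $\partial_tm=m^t-m$. This is the commutator $[m,\tilde t]$ for any lift $\tilde t\in\Gamma_{i+1}$ of $t$. We use two facts.

- **(F1)** If $t\ne1$, then $\partial_t$ is injective on $M_i$, and on $M_i/eM_i$ for every integer $e\geq 1$.
- **(F2)** If $\langle s,t\rangle\cong\mathbb Z^2$, then $\partial_t$ is injective on $M_i/\partial_sM_i$.

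In each case the module consists of finitely supported functions on a set, namely $\Gamma_i$ or $\Gamma_i/\langle s\rangle$, on which all $t$-orbits are infinite. Hence $t$ fixes no nonzero element.

Let $U\trianglelefteq\Gamma$ be the stabilizer of the first level, let $e=[\Gamma:U]$, and let $U_i$ be the image of $U$ in $\Gamma_i$. Each letter $\xi$ gives a homomorphism $f^\xi:U\to\Gamma$, $u\mapsto u|_\xi$. Call $\xi$ *good* if $f^\xi$ is nontrivial on the $k$th derived subgroup $U^{(k)}$.

### Section maps at good letters

**Lemma 6.1.** *For a good letter $\xi$, the map $f^\xi$ induces homomorphisms $f_i:U_i\to\Gamma_i$, $1\le i\le k+1$, compatible with the projections. For $1\le i\le k$, the restriction of $f_{i+1}$ to $U_{i+1}\cap M_i$ extends to an additive map $\varphi_i:M_i\to M_i$. For $2\le i\le k$, these maps satisfy*
$$\varphi_i(\partial_rm)=\partial_{\varphi_{i-1}(r)}\varphi_i(m)\qquad(m\in M_i,\ r\in U_i\cap M_{i-1}).\tag{2}$$

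*Proof.* We construct the $f_i$ by descending induction, starting with $f_{k+1}=f^\xi$. Suppose $f_{i+1}$ is defined and its image $I$ has derived length $i+1$. Since $\Gamma_i$ has derived length at most $i$, there is a nonzero $m\in I\cap M_i$.

The subgroup $E_i=f_{i+1}(U_{i+1}\cap M_i)$ is abelian and normal in $I$. If $d\in E_i$ projects to $t\in\Gamma_i$, then $\partial_t^2m=[[m,d],d]=0$. By (F1), $t=1$. So $E_i\subseteq M_i$, and $f_{i+1}$ induces $f_i$. Its image is $I/(I\cap M_i)$, which has derived length $i$. This completes the induction.

Moreover $E_i\ne0$, since otherwise $I$ would be a quotient of $U_i$. Take $0\ne m\in E_i$ and $1\ne t\in f_i(U_i)$. The elements $m,m^t\in E_i$ have different supports. If $i<k$, they are therefore linearly independent, so $E_i$ contains $\mathbb Z^2$.

For $r\in U_i$, normality of $U_{i+1}$ gives $\partial_rM_i\subseteq U_{i+1}$. Also,
$$f_{i+1}(\partial_rm)=\partial_{f_i(r)}f_{i+1}(m)\qquad(m\in U_{i+1}\cap M_i).\tag{3}$$

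*The extension for $i=1$.* Put $t=x^e$ and $t'=f_1(t)$. Since $f_1$ is a nontrivial homomorphism between infinite cyclic groups, $t'\ne1$. For $m\in M_1$ we have $em\in U_2$, and (3) gives
$$\partial_{t'}f_2(em)=e\,f_2(\partial_tm).$$
By (F1), $f_2(em)\in eM_1$. As $M_1$ is torsion-free, $\varphi_1(m)=f_2(em)/e$ is the required extension. (Compare the analysis of $\mathbb Z\wr\mathbb Z$ in [6].)

*The extension for $i\ge2$.* Choose $s,t\in U_i\cap M_{i-1}$ whose images $s',t'\in E_{i-1}$ generate $\mathbb Z^2$. Since $s$ and $t$ commute, (3) gives
$$\partial_{t'}f_{i+1}(\partial_sm)=\partial_{s'}f_{i+1}(\partial_tm)\qquad(m\in M_i).$$
By (F2) and (F1), there is a unique $\varphi_i(m)\in M_i$ with
$$\partial_{s'}\varphi_i(m)=f_{i+1}(\partial_sm).$$
This map is additive, and it agrees with $f_{i+1}$ on $U_{i+1}\cap M_i$ by (3).

Finally, let $r\in U_i\cap M_{i-1}$ and $r'=f_i(r)=\varphi_{i-1}(r)$. Then $r$ commutes with $s$, and $r'$ commutes with $s'$. Hence
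$$\partial_{s'}\varphi_i(\partial_rm)=f_{i+1}(\partial_r\partial_sm)=\partial_{s'}\partial_{r'}\varphi_i(m).$$
Cancelling $\partial_{s'}$ gives (2). ∎

Fix these maps $\varphi_i^\xi$ for each good letter $\xi$. A word $w=\xi_1\cdots\xi_n$, possibly empty, is *good* if all its letters are. For such a word put $\varphi_i^w=\varphi_i^{\xi_n}\circ\dots\circ\varphi_i^{\xi_1}$.

### The finite-state bound

Let $y$ be the standard generator of the module $M_1=\mathbb Z[x^{\pm1}]$, and put $y_j=x^{-j}yx^j$. For $m\in M_1$, let $\|m\|$ be the sum of the absolute values of its coefficients.

**Lemma 6.2.** *There is a constant $C$ such that $\|\varphi_1^w(y_j)\|\le C$ for all $j\in\mathbb Z$ and all good words $w$.*

*Proof.* Regard $\Gamma_2$ as a subgroup of $\Gamma$, and let $\pi:\Gamma\to\Gamma_2$ be the projection. If $\pi(\gamma)=mx^l$ with $m\in M_1$, put $\|\gamma\|=\|m\|$. This function is subadditive on $\Gamma$, and is invariant under conjugation on $\pi^{-1}(M_1)$. Let $C$ be its maximum on the finitely many sections of $y$.

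Choose $N\ge1$ such that $y^N$ fixes all words of length $|w|$. Then so does $\gamma=x^{-j}y^Nx^j$. Applying Lemma 6.1 letter by letter gives
$$\pi(\gamma|_w)=N\varphi_1^w(y_j).$$
On the other hand, $\gamma|_w$ is conjugate in $\Gamma$ to $(y^N)|_{wx^{-j}}$, which is a product of $N$ sections of $y$. Hence $N\|\varphi_1^w(y_j)\|\le NC$. ∎

### A nontrivial element that acts trivially

Put $J=\partial_{x^e}M_1$. The quotient map $M_1\to M_1/J\cong\mathbb Z^e$ does not increase the sum of the absolute values of the coefficients. By Lemma 6.2, all the elements $\varphi_1^w(y_j)$ lie in a finite number $n$ of classes modulo $J$. Define
$$d_{jl}=e(y_j-y_l)\in M_1\setminus\{0\}\qquad(0\le j<l\le n).$$
For every good $w$, all the elements $\varphi_1^w(d_{jl})$ lie in $eM_1\subseteq U_2$. By the pigeonhole principle, at least one of them lies in
$$eJ=[eM_1,x^e]\subseteq U_2'.\tag{4}$$

Choose nonzero $b_i\in M_i$, and define
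$$z_2=\Bigl(\prod_{j<l}\partial_{d_{jl}}^2\Bigr)b_2,\qquad z_{i+1}=\partial_{z_i}^2b_{i+1}\quad(2\le i<k).$$
By (F1), each $z_i\in M_i$ is nonzero. We claim that
$$\varphi_i^w(z_i)\in U_{i+1}^{(i)}\qquad\text{for }2\le i\le k\text{ and every good }w.\tag{5}$$

First observe that
$$t\in U_i^{(i-1)}\ \Longrightarrow\ \partial_t^2M_i\subseteq U_{i+1}^{(i)}.\tag{6}$$
Indeed, lift $t$ to $\tilde t\in U_{i+1}^{(i-1)}$. This subgroup is normal in $\Gamma_{i+1}$, so it contains $[m,\tilde t]$ for every $m\in M_i$. Its derived subgroup therefore contains $[[m,\tilde t],\tilde t]$.

For $i=2$, we have $\varphi_1^v(d_{jl})\in U_2\cap M_1$ for every prefix $v$ of $w$. So (2) applies at each letter and gives
$$\varphi_2^w(z_2)=\Bigl(\prod_{j<l}\partial^2_{\varphi_1^w(d_{jl})}\Bigr)\varphi_2^w(b_2).$$
These operators commute, so (4) and (6) prove (5) for $i=2$.

If (5) holds for some $i<k$, then $\varphi_i^v(z_i)\in U_{i+1}\cap M_i$ for every prefix $v$ of $w$. Hence (2) gives
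$$\varphi_{i+1}^w(z_{i+1})=\partial^2_{\varphi_i^w(z_i)}\varphi_{i+1}^w(b_{i+1}),$$
and (6) proves (5) for $i+1$.

Now consider the set consisting of the identity and the elements $\varphi_k^w(z_k)$, with $w$ good. By (5) it lies in $U^{(k)}\cap M_k$, so its elements fix the first level. The section of $\varphi_k^w(z_k)$ at a good letter $\xi$ is $\varphi_k^{w\xi}(z_k)$. Its section at any other letter is trivial, by the definition of a good letter.

The set is thus closed under sections, so all its elements act trivially on $X^*$. It contains $z_k\ne0$, contradicting faithfulness. This completes the proof of Theorem 4. ∎
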